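\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dn}{\textup{\textsf{dn}}}
\newcommand{\ddn}{\textup{\textsf{ddn}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Isom}{\mathcal{E}}

\title{\MakeUppercase{Few Edge-Lengths in Drawings of Bounded Degree Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{distance-number} of a graph is the least number of edge-lengths with which it can be drawn in the plane using straight segments. Carmi, Dujmovi\'c, Morin and Wood proved that it is $\OO(\log n)$ for $n$-vertex graphs of bounded degree and bounded treewidth, and Bakhajian and Feldheim conjectured a constant bound. We prove a constant bound for the graphs of bounded degree in every proper minor-closed class, including planar graphs. Without an excluded minor, we show that for $\Delta\geq5$ the largest distance-number of an $n$-vertex graph of maximum degree $\Delta$ lies between $n^{1-4/\Delta-o(1)}$ and $n^{1-2/\Delta+o(1)}$. On the other hand, all graphs of maximum degree $3$, and almost all $4$-regular graphs, have bounded distance-number.
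\end{abstract}

\section{Introduction}

This paper asks how many edge-lengths are needed to draw a graph of bounded degree\footnote{Graphs are finite and simple. A \emph{degree-$\Delta$} graph has maximum degree at most $\Delta$. We write $[n]:=\{1,\dots,n\}$, and $\chi(G)$ for the chromatic number. \emph{Almost all} $\Delta$-regular graphs have a property if the proportion of labelled $n$-vertex $\Delta$-regular graphs with the property tends to $1$ as $n\to\infty$ with $\Delta n$ even.}. A \emph{degenerate drawing} of a graph $G$ puts the vertices at distinct points of the plane and joins adjacent vertices by segments. It is a \emph{drawing} if no vertex lies in the interior of an edge. Edges may cross. The \emph{distance-number} $\dn(G)$ is the least number of edge-lengths in a drawing of $G$. The \emph{degenerate distance-number} $\ddn(G)\leq\dn(G)$ is the least number in a degenerate drawing.

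\subsection{Background and Motivation}

These parameters were introduced by Carmi, Dujmovi\'c, Morin and Wood~\cite{CDMW}, whose main results are an upper bound and a lower bound for graphs of bounded degree.

Their upper bound is $\dn(G)\in\OO(\Delta^4k^3\log n)$ for $n$-vertex degree-$\Delta$ graphs of treewidth $k$. Distel and Wood~\cite{DW} improved the underlying tree-partition, which reduces the dependence on $k$ and $\Delta$ but leaves the logarithm. For degree-$\Delta$ planar graphs, the bound given in~\cite{CDMW} is $15n/\log_\Delta n$. Constant bounds are known for outerplanar graphs: Alon and Feldheim~\cite{AF} proved $\ddn(G)\leq3$, and Bakhajian and Feldheim~\cite{BF} proved $\dn(G)\leq13$. The latter authors conjectured that $\dn(G)$ is bounded by a function of $k$ and $\Delta$ alone \cite[Conjecture~1]{BF}.

The lower bound in~\cite{CDMW} says that degree-$5$ graphs have unbounded distance-number, and that for $\Delta\geq7$ some $\Delta$-regular graphs need polynomially many lengths, with an exponent tending to $0.864\ldots$ as $\Delta$ grows. The proof takes as input a bound on how often $d$ distances can occur among $n$ points. With the later theorem of Guth and Katz~\cite{GK} it gives the exponent $(\Delta-8)/(\Delta+8)$, and with the recent power saving for unit distances~\cite{OAI} it gives a positive exponent for $\Delta=6$. Even the input $\OO(nd)$ would give only $(\Delta-4)/(\Delta+4)$. The cases $\Delta=3$ and $\Delta=4$ were left open in~\cite{CDMW}, as was the existence of an $o(n)$ upper bound.

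\subsection{Our Results}

Our main result is that \emph{graphs of bounded degree that exclude a fixed minor have bounded distance-number} (Theorem~\ref{thm:minor}). This proves the conjecture of Bakhajian and Feldheim, and also covers planar graphs and graphs on any fixed surface. Neither hypothesis can be dropped, because of $K_{2,n}$ and of the degree-$5$ graphs in~\cite{CDMW}. For treewidth $k$ we give the explicit bound $\OO(k\Delta^2\min\{k,\Delta\}^2)$ (Theorem~\ref{thm:tw}). The proofs assign an isometry of the plane to each vertex (Section~\ref{sec:framings}).

We then consider all graphs of bounded degree (Section~\ref{sec:degree}). For $\Delta\geq5$, almost all $\Delta$-regular graphs satisfy
$$n^{1-4/\Delta-o(1)}\leq\ddn(G)\leq\dn(G)\leq n^{1-2/\Delta+o(1)},$$
and the upper bound holds for every degree-$\Delta$ graph (Theorems~\ref{thm:lower} and~\ref{thm:upper}). So the exponent is $1-\Theta(1/\Delta)$. For $\Delta=5$ the lower bound improves to $n^{1/4-o(1)}$. Finally, all degree-$3$ graphs and almost all $4$-regular graphs have bounded distance-number (Theorems~\ref{thm:cubic} and~\ref{thm:quartic}). Thus a random $\Delta$-regular graph has bounded distance-number exactly when $\Delta\leq4$.

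We do not determine the exact exponent, nor the worst case for $\Delta=4$; see Section~\ref{sec:open}.

\section{Framings}\label{sec:framings}

Identify the plane with $\C$. Let $\Isom$ be the group of isometries $z\mapsto az+b$ with $|a|=1$. Let $S\subset\Isom$ be finite; we always assume that $S$ contains the identity. An \emph{$(S,w)$-framing} of $G$ assigns an isometry $g_v\in\Isom$ to each vertex $v$ so that
\begin{itemize}
\item $g_u^{-1}g_v\in S$ whenever $u$ and $v$ are adjacent, and
\item no isometry is assigned to more than $w$ vertices.
\end{itemize}
Composing every $g_v$ on the left with a fixed isometry gives another $(S,w)$-framing.

\begin{lem}\label{lem:frame}
If $G$ has an $(S,w)$-framing then $\dn(G)\leq(w\chi(G))^2|S|$.
\end{lem}

\begin{proof}
Take a proper colouring $c$ with at most $w\chi(G)$ colours in which vertices with the same isometry have different colours. Choose a point $\zeta_j\in\C$ for each colour $j$, and put $v$ at $g_v(\zeta_{c(v)})$. The edge $uv$ has length $|\zeta_{c(u)}-g_u^{-1}g_v(\zeta_{c(v)})|$, which takes at most $(w\chi(G))^2|S|$ values.

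Two distinct vertices differ in colour or in isometry. So the difference of their positions is not identically zero as a function of $\zeta$, and for almost every $\zeta$ all positions are distinct. Now consider an edge $uv$ and a third vertex $x$. Since $c(u)\neq c(v)$, one of $u,v,x$ has a colour $j$ that the other two do not have. Start with distinct positions and vary $\zeta_j$. That vertex sweeps out the plane while the other two stay fixed. Hence the real polynomial in $\zeta$ expressing collinearity of $u,v,x$ is nonzero. Almost every $\zeta$ therefore gives a drawing.
\end{proof}

Drawing with generic parameters, and in particular with generic rotations as in Section~\ref{sec:minors}, is the approach of Alon and Feldheim~\cite{AF}.

\section{Graphs with an Excluded Minor}

\subsection{Graphs with bounded treewidth}

A \emph{tree-partition} of $G$ is a partition of $V(G)$ into parts indexed by the nodes of a tree, such that each edge lies within one part or joins the parts at two adjacent nodes. As in~\cite{CDMW}, we start from such a partition.

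\begin{lem}[\cite{DW}]\label{lem:DW}
For $k,\Delta\geq1$, every degree-$\Delta$ graph of treewidth at most $k$ has a tree-partition whose parts have at most $18(k+1)\Delta$ vertices and whose tree has maximum degree at most $6\Delta$.
\end{lem}

\begin{thm}\label{thm:tw}
Every degree-$\Delta$ graph $G$ of treewidth $k\geq1$ satisfies
$$\dn(G)\in\OO\big(k\Delta^2\min\{k,\Delta\}^2\big).$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:DW}, root the tree, and let $m:=18(k+1)\Delta$. Choose a prime $q\equiv1\pmod4$ with $6\Delta\leq q\in\OO(\Delta)$. Write $q=\rho\bar\rho$, where $\rho$ and $\bar\rho$ are non-associate primes of $\Z[i]$. Then $t:=\rho/\bar\rho$ has modulus $1$ and generates the maximal ideal of the localisation of $\Z[i]$ at $\rho$. In particular, $t$ is not a root of unity.

Fix a system of $q$ residues modulo $\rho$, each of modulus $\OO(\sqrt q)$. Label the tree edges from each node to its children by distinct residues. Give the vertices $v$ in each part distinct Gaussian integers $\gamma_v$ of modulus $\OO(\sqrt m)$. If the path from the root to the part containing $v$ has labels $\beta_0,\dots,\beta_{h-1}$, let
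$$g_v(z):=t^h(z+\gamma_v)+\sum_{j<h}\beta_jt^j.$$
The rotation $t^h$ determines $h$. Reducing $g_v(0)$ modulo $t,t^2,\dots,t^h$ then determines $\beta_0,\dots,\beta_{h-1}$ in turn, and hence $\gamma_v$. So the isometries $g_v$ are distinct.

If $u$ and $v$ are in one part, then $g_u^{-1}g_v(z)=z+\gamma_v-\gamma_u$. If the part of $v$ is a child of the part of $u$, with label $\beta$, then $g_u^{-1}g_v(z)=tz+(\beta+t\gamma_v-\gamma_u)$. In both cases the constant term lies in $\bar\rho^{-1}\Z[i]$ and has modulus $\OO(\sqrt m)$. Including inverses, we have an $(S,1)$-framing with $|S|\in\OO(qm)=\OO(k\Delta^2)$. Since $\chi(G)\leq\min\{k,\Delta\}+1$, Lemma~\ref{lem:frame} gives the result.
\end{proof}

For fixed $\Delta$ this bound is linear in $k$. Theorem~\ref{thm:lower}, applied to graphs with at most $k$ vertices, shows that no bound of the form $f(\Delta)k^a$ holds with $a<1$.

\subsection{Graphs on surfaces}

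A \emph{disc system} for $G$ assigns to each vertex $v$ a centre $c_v\in\C$ and a radius $r_v>0$. Say that $u$ is \emph{$K$-close} to $v$ if
$$|c_u-c_v|\leq Kr_v\qquad\text{and}\qquad r_v/K\leq r_u\leq Kr_v.$$
The system is \emph{$(K,K_0,w)$-good} if each neighbour of each vertex $v$ is $K$-close to $v$, and at most $w$ vertices are $K_0$-close to any one vertex. This is a way of describing a regular map, in the sense of~\cite{BST}, to hyperbolic $3$-space. We turn discs into isometries using an algebraic unit that has one conjugate on the unit circle and another outside it.

\begin{lem}\label{lem:salem}
There is an absolute constant $K_0\geq1$ with the following property. For every $K$ there is a finite set $S\subset\Isom$ such that every graph with a $(K,K_0,w)$-good disc system has an $(S,w)$-framing.
\end{lem}

\begin{proof}
Let $P(x):=x^4-x^3-x^2-x+1$. Its roots satisfy $x+1/x=(1\pm\sqrt{13})/2$. So they are $\lambda,1/\lambda,\theta,\bar\theta$, where $\lambda>1$ is real and $|\theta|=1$. Since $P$ is irreducible modulo $2$, it is irreducible over $\Q$. Since $\Q(\lambda)$ is real, $P$ is also irreducible over $\Q(i)$. As $\theta$ is conjugate to $\lambda$, it is not a root of unity.

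Let $\Lambda:=\Z[i][x]/(P)$, and note that $x$ is a unit of $\Lambda$. The map
$$y\mapsto\big(y(\lambda),y(1/\lambda),y(\theta),y(\bar\theta)\big)$$
identifies $\Lambda$ with a lattice of full rank in $\C^4$, because a Vandermonde matrix is invertible. Choose $A$ so that every point of $\C^4$ is within $A$ of this lattice in the maximum norm. Let $K_0:=\max\{2A,\lambda\}$.

For each vertex $v$, let $h_v:=\lfloor\log_\lambda r_v\rfloor$. Choose $y_v\in\Lambda$ within $A$ of $(c_v\lambda^{-h_v},0,0,0)$, and define
$$g_v(z):=\theta^{h_v}\big(z+y_v(\theta)\big).$$
For any two vertices $u,v$ we have $g_u^{-1}g_v(z)=\theta^jz+y(\theta)$, where $j:=h_v-h_u$ and $y:=x^jy_v-y_u\in\Lambda$.

Suppose that $u$ and $v$ are adjacent. Then $|j|$ is bounded in terms of $K$, and
$$|y(\lambda)|\leq\lambda^{-h_u}|c_v-c_u|+(\lambda^j+1)A\leq K\lambda+(\lambda^j+1)A.$$
The other three coordinates of $y$ have modulus at most $(\lambda^{|j|}+1)A$. Hence $(j,y)$ lies in a finite set that depends only on $K$. This defines $S$.

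Now suppose that $g_u=g_v$. Then $j=0$ and $y(\theta)=0$, so $y_u=y_v$ by irreducibility. Thus $|c_u-c_v|\leq2A\lambda^{h_v}\leq2Ar_v$, and the radii differ by a factor less than $\lambda$. So $u$ is $K_0$-close to $v$, which holds for at most $w$ vertices $u$.
\end{proof}

For planar triangulations, good disc systems come from circle packing and the ring lemma~\cite{RoS}. For other surfaces we use a meromorphic function of bounded degree. Kelner~\cite{Kelner} used such functions to bound eigenvalues of graphs of bounded genus.

\begin{lem}\label{lem:discs}
For all $\gamma$, $\Delta$ and $K_0\geq1$ there are $K$ and $w$ such that every degree-$\Delta$ simplicial triangulation of a closed connected surface of Euler genus at most $\gamma$ has a $(K,K_0,w)$-good disc system.
\end{lem}

\begin{proof}
First suppose that the surface is orientable. Making every triangle equilateral with unit sides turns it into a compact Riemann surface. By the Riemann--Roch theorem there is a nonconstant meromorphic function $f$ on it of degree at most $p:=2\gamma+1$. The argument below applies to any such $f$.

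Let $U_v$ be the open star of the vertex $v$. Let $\mu_v$ be the distribution of $f(z)$, where $z$ is uniformly distributed in $U_v$. This is a probability measure on $\C$ without atoms. Let $B(c_v,r_v)$ be any closed disc of minimum radius with $\mu_v$-measure at least $\frac12$. Such a disc exists by compactness, and $r_v>0$. Let $f_v:=(f-c_v)/r_v$.

\smallskip\noindent\textbf{Claim.} \emph{There are $K$ and $\eta>0$, depending only on $p$ and $\Delta$, such that for every edge $uv$, the vertex $u$ is $K$-close to $v$, and $f_v(U_v)\cap B(0,2)$ has area at least $\eta$.}
\smallskip

Otherwise there is a sequence of examples in which the $n$-th fails for $K=n$ and $\eta=1/n$. There are only finitely many possibilities for the connected triangulated surface $\Omega:=U_u\cup U_v$, so we may assume that it is the same in all of them. Let $F_n$ be the restriction of $f_v$ to $\Omega$ in the $n$-th example.

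The function $F_n$ takes a value in $\{0,1,\infty\}$ at no more than $3p$ points. After passing to a subsequence, these points accumulate in $\Omega$ only on a finite set $Z$. By Montel's theorem, a further subsequence converges locally uniformly on $\Omega\setminus Z$ to a holomorphic map $F$ into the Riemann sphere. The distributions of $F_n$ on $U_u$ and on $U_v$ converge weakly to the corresponding distributions $\nu_u$ and $\nu_v$ of $F$. In particular, $\nu_v(B(0,1))\geq\frac12$.

If $F$ were constant, its value would lie in $B(0,1)$. For large $n$, the disc of radius $\frac12$ about this value would carry more than half of the distribution of $F_n$ on $U_v$. This contradicts the minimality of $r_v$. So $F$ is nonconstant, and $\nu_u$ has no atoms, not even at $\infty$.

Let $B_n$ be the disc of $u$ in the $n$-th example, with centre $(c_u-c_v)/r_v$ and radius $r_u/r_v$. For large $n$, some fixed disc carries more than $\frac23$ of the distribution of $F_n$ on $U_u$. Then $B_n$ meets that disc and has no larger radius. So the centres and radii of the $B_n$ are bounded. The radii are also bounded away from $0$, since otherwise $\nu_u$ would have an atom. Finally, choose $z_0\in U_v\setminus Z$ with $|F(z_0)|\leq1$. By Rouch\'e's theorem, $F_n(U_v)$ contains a fixed small disc about $F(z_0)$ for all large $n$. So the $n$-th example does not fail when $n$ is large. This proves the claim.

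If $u$ is $K_0$-close to $v$, then by the claim $f(U_u)$ covers area at least $\eta r_v^2/K_0^2$ inside $B(c_v,3K_0r_v)$. Each point of $\C$ has at most $p$ preimages, and each preimage lies in at most three stars. Hence there are at most $27\pi pK_0^4/\eta$ such vertices $u$.

Now suppose that the surface is not orientable. Its orientable double cover has genus at most $\gamma-1$, and the deck transformation $\tau$ is an anticonformal isometry. Take a nonconstant meromorphic function $f_0$ of degree at most $\gamma$ on the cover, and let $f_0^*:=\overline{f_0\circ\tau}$. One of $f_0+f_0^*$ and $i(f_0-f_0^*)$ is nonconstant; call it $f$. Then $f$ has degree at most $p$, and $f\circ\tau=\bar f$. In the construction above we may therefore give the two lifts of each vertex complex conjugate discs. Give the vertex itself one of these whose centre has nonnegative imaginary part. Folding $\C$ onto the upper half-plane does not increase distances, so neighbours remain $K$-close. The chosen discs form a subfamily of the discs of the cover, so the bound $w$ remains valid.
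\end{proof}

A graph is \emph{$(\gamma,k)$-planar} if it can be drawn with curves, in a surface of Euler genus at most $\gamma$, with at most $k$ crossings on each edge.

\begin{lem}\label{lem:surface}
For all $\gamma,k,\Delta$ there are $S$ and $w$ such that every $(\gamma,k)$-planar degree-$\Delta$ graph has an $(S,w)$-framing.
\end{lem}

\begin{proof}
Replace the crossings by vertices, join the components in a chain by new edges, and subdivide every edge twice. We may assume that there are at least three vertices. The result is a connected simple graph of bounded degree and Euler genus at most $\gamma$. Take a cellular embedding of minimum Euler genus. Triangulate each face by a zigzag, which adds at most two diagonals at each corner, and take the second barycentric subdivision.

This is a simplicial triangulation of bounded degree. The original vertices are distinct vertices of it, and those that were adjacent are at distance at most $m:=12(k+1)$. By Lemmas~\ref{lem:salem} and~\ref{lem:discs}, the triangulation has an $(S_0,w)$-framing, where $S_0$ and $w$ depend only on $\gamma$ and $\Delta$. Its restriction to the original vertices is an $(S_0^m,w)$-framing.
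\end{proof}

\subsection{Graphs with no $H$-minor}\label{sec:minors}

In a tree-decomposition $(B_a:a\in V(T))$ of $G$, the \emph{adhesion set} of a tree edge $ab$ is $B_a\cap B_b$. The \emph{torso} at $a$ is obtained from $G[B_a]$ by making each adhesion set at $a$ a clique. A graph is \emph{$k$-almost-embeddable} if, after deleting at most $k$ \emph{apex} vertices, it has the form $G_0\cup G_1\cup\dots\cup G_r$ with $r\leq k$, where:
\begin{itemize}
\item $G_0$ is embedded in a surface of Euler genus at most $k$, and $G_1,\dots,G_r$ are pairwise disjoint;
\item there are disjoint closed discs $D_1,\dots,D_r$ in the surface such that $D_j$ meets $G_0$ exactly in the vertices of $G_0\cap G_j$, and these lie on the boundary of $D_j$;
\item if these vertices are $x_1,\dots,x_m$ in cyclic order, then $G_j$ has a path-decomposition $(P_1,\dots,P_m)$ of width at most $k$ with $x_l\in P_l$ for each $l$.
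\end{itemize}

\begin{lem}[Robertson and Seymour~\cite{RS}]\label{lem:RS}
For every graph $H$ there is $k\geq1$ such that every $H$-minor-free graph has a tree-decomposition whose adhesion sets have size at most $k$ and whose torsos are $k$-almost-embeddable.
\end{lem}

The next lemma is of a kind used for crossing numbers by Wood and Telle~\cite{WT}.

\begin{lem}\label{lem:vortex}
Every degree-$D$ subgraph of a $k$-almost-embeddable graph that contains no apex vertex is $(k,2(k+1)D)$-planar.
\end{lem}

\begin{proof}
Fix $j\geq1$. Give each vertex $y$ of $G_j$ an index $l$ with $y\in P_l$, giving $x_l$ the index $l$. Place these vertices on the boundary of $D_j$ in order of index, keeping $x_1,\dots,x_m$ in place. Draw as chords the edges of $G_j$ that belong to the subgraph.

Consider the gap after a vertex of index $l$ in this linear order. An edge passing over the gap has one end of index at most $l$ and one of index at least $l$. Its ends share a bag, so one of them is in $P_l$. Thus at most $(k+1)D$ edges pass over any gap. A chord crossing $yy'$, where $y$ precedes $y'$, passes over the gap just after $y$ or the gap just before $y'$.
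\end{proof}

For a rooted tree-partition, define the \emph{completion} $X^+$ of a part $X$ as follows. Start with $G[X]$. Then, for each neighbouring part $Y$ (the parent or a child), add a clique on the vertices of $X$ that have a neighbour in $Y$.

\begin{lem}\label{lem:partition}
For all $H$ and $\Delta$ there are $\gamma',k',D$ such that every connected $H$-minor-free degree-$\Delta$ graph $G$ has a rooted tree-partition in which each part is joined by an edge to each of its children, and every completion is a $(\gamma',k')$-planar degree-$D$ graph.
\end{lem}

\begin{proof}
Take $k$ and $(B_a:a\in V(T))$ from Lemma~\ref{lem:RS}, and root $T$. We construct the parts recursively. The input is a connected induced subgraph $C$ and a nonempty set $R\subseteq V(C)$ of size at most $2k\Delta$ that contains every vertex of $C$ with a neighbour outside $C$. Initially $C=G$ and $R$ is a single vertex.

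For each vertex of $R$ choose a node of $T$ whose bag contains it. Let $W$ be the closure of these nodes under taking lowest common ancestors. Then $|W|\leq4k\Delta$, and each component of $T-W$ is adjacent to at most two nodes of $W$. The new part is
$$X:=V(C)\cap\bigcup_{a\in W}B_a\supseteq R.$$
Let $C'$ be a component of $C-X$. Its vertices occur only in the bags of one component $T'$ of $T-W$. Its neighbourhood $N(C')$ in $G$ lies in $X$, and hence in the adhesion sets of the one or two tree edges leaving $T'$. So $|N(C')|\leq2k$. The set $R'$ of vertices of $C'$ with a neighbour in $X$ is thus nonempty and has size at most $2k\Delta$. Recurse on $(C',R')$, and make the resulting part a child of $X$. This defines a tree-partition.

The graph $X^+$ is contained in $G[X]$ together with cliques on $R$ and on each $N(C')$. A vertex lies in at most $\Delta$ of the sets $N(C')$, so $X^+$ has maximum degree at most $D:=(4k+1)\Delta$.

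Let $Z$ be the set of vertices of $X$ that lie in $R$, or are apices of the torso at a node of $W$, or lie in the adhesion set of the first edge of a path of $T$ between two nodes of $W$. Then $|Z|\leq2k\Delta+k|W|+k|W|^2$. Each vertex of $X\setminus Z$ lies in $B_a$ for exactly one $a\in W$.

We claim that every edge $xy$ of $X^+-Z$ is an edge of the torso at a node of $W$. Suppose first that $xy\in E(G)$, with $x\in B_a$ and $y\in B_b$ for $a,b\in W$. If $a\neq b$, then the subtree of bags containing $x$ avoids the first edge of the $ab$-path, and the subtree for $y$ avoids the last. These subtrees would be disjoint, which is impossible. So $a=b$. Suppose next that $x,y\in N(C')$. If $T'$ were adjacent to two nodes of $W$, we would have $N(C')\subseteq Z$. So $N(C')$ lies in one adhesion set at a node of $W$, which is a clique of the torso. This proves the claim.

Therefore $X^+-Z$ is a disjoint union of at most $|W|$ graphs to which Lemma~\ref{lem:vortex} applies. Draw them in the connected sum of their surfaces. Then restore $Z$, using a new handle for each of the at most $D|Z|$ missing edges.
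\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:minor}
For every graph $H$ and integer $\Delta$ there is an integer $d$ such that every $H$-minor-free degree-$\Delta$ graph $G$ has $\dn(G)\leq d$.
\end{thm}

\begin{proof}
We may assume that $H$ is a complete graph with at least three vertices. Joining the components of $G$ in a chain creates no $H$-minor and raises the degree by at most $2$. So we may also assume that $G$ is connected.

Take the tree-partition from Lemma~\ref{lem:partition}. By Lemma~\ref{lem:surface} there are $S$ and $w$, depending only on $H$ and $\Delta$, such that every completion $X^+$ has an $(S,w)$-framing $v\mapsto f_v$. For each part $Y$ with parent $X$, choose an edge from a vertex $p(Y)\in X$ to a vertex $r(Y)\in Y$. Normalise the framing of $Y^+$ so that $f_{r(Y)}$ is the identity. At most $w\Delta$ children $Y$ of $X$ have the same isometry $f_{p(Y)}$. So we can choose $j(Y)\in[w\Delta]$ such that the pair $(f_{p(Y)},j(Y))$ distinguishes the children of $X$.

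Choose complex numbers $t,s_1,\dots,s_{w\Delta}$, with $|t|=1$, that are algebraically independent over the field generated by the coefficients of all the $f_v$. Let $\tau_j(z):=tz+s_j$. Let $v$ be a vertex, and let $X_0,\dots,X_h$ be the path of parts from the root to the part containing $v$. Put $j_l:=j(X_l)$, put $\varphi_l:=f_{p(X_{l+1})}$ for $l<h$, and put $\varphi_h:=f_v$. Define
$$g_v:=\varphi_0\,\tau_{j_1}\,\varphi_1\,\tau_{j_2}\cdots\tau_{j_h}\,\varphi_h.$$

If the edge $uv$ lies in one part, then $g_u^{-1}g_v=f_u^{-1}f_v\in S$. If $u\in X$ and $v$ lies in a child $Y$ of $X$, then
$$g_u^{-1}g_v=\big(f_u^{-1}f_{p(Y)}\big)\,\tau_{j(Y)}\,\big(f_{r(Y)}^{-1}f_v\big)\in S\,\tau_{j(Y)}\,S,$$
because $u$ and $p(Y)$ are equal or adjacent in $X^+$, and $r(Y)$ and $v$ are equal or adjacent in $Y^+$. Including inverses, at most $|S|+2w\Delta|S|^2$ isometries $g_u^{-1}g_v$ occur.

Writing $\varphi_l(z)=a_lz+b_l$, we have
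$$g_v(z)=a_0\cdots a_h\,t^hz+\sum_{l<h}a_0\cdots a_{l-1}\,(b_l+a_ls_{j_{l+1}})\,t^l+a_0\cdots a_{h-1}\,b_h\,t^h.$$
By algebraic independence, $g_v$ determines $h$. It then determines $(b_l,a_l,j_{l+1})$ for $l=0,\dots,h-1$ in turn, and finally $b_h$ and $a_h$. These data determine the parts $X_1,\dots,X_h$ and the isometry $f_v$. So at most $w$ vertices have the same isometry $g_v$. Lemma~\ref{lem:frame} completes the proof.
\end{proof}

\begin{cor}
Planar graphs of bounded degree have bounded distance-number.
\end{cor}

\section{Bounded Degree Graphs}\label{sec:degree}

\subsection{A lower bound for $\Delta\geq5$}

As in~\cite{CDMW}, we compare the number of graphs with few edge-lengths with the number of regular graphs. The new step is to describe most vertices cheaply, as points that lie on many circles centred in a small sample of the drawing.

In this subsection $\Delta\geq5$ is fixed, and $A\lesssim B$ means $A\in\OO(B\log^cn)$ for a constant $c$. We use the following results. The first is stated in the framework of Elekes and Sharir.

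\begin{lem}[Guth and Katz \cite{GK}, Sections 1 and 2]\label{lem:GK}\mbox{}
\begin{enumerate}
\item[(a)] Any $n$ points in the plane form $\OO(n^3\log n)$ quadruples with $|a-b|=|a'-b'|\neq0$.
\item[(b)] Given at most $M$ lines in $\R^3$, with $\OO(\sqrt M)$ in any plane or regulus, and $2\leq k\leq\sqrt M$, there are $\OO(M^{3/2}k^{-2})$ points on at least $k$ of the lines.
\item[(c)] The elements of $\Isom$ other than translations can be identified with the points of $\R^3$ so that those taking $a$ to $b$ form a line $\ell_{ab}$. This line meets the plane $z=0$ at $(a+b)/2$, and its mirror image in that plane is $\ell_{ba}$. Distinct pairs $(a,b)$ give distinct lines. For fixed $a$ the lines $\ell_{ab}$ are pairwise skew, and a given regulus contains seven or more of them for at most two points $a$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{AS,MT}]\label{lem:MT}
The number of incidences between $N\geq2$ points and $m$ circles is
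$$\OO\big(N^{2/3}m^{2/3}+N^{6/11}m^{9/11}\log N+N+m\big).$$
\end{lem}

Let $Q$ be a set of at most $n$ points, and let $L$ be a set of $d\leq n$ positive reals. A point is \emph{$t$-rich} if its distance to at least $t$ points of $Q$ lies in $L$. Let $N(t)$ be the number of $t$-rich points. Note that $N(t)\leq2(nd)^2$ for $t\geq2$. The first bound below is a bipartite form of the Guth--Katz argument; compare Mathialagan~\cite{Mathialagan}.

\begin{lem}\label{lem:rich}
There is an absolute constant $t_0$ such that for $t_0\leq t\leq n$,
\begin{align}
N(t)&\lesssim n+n^3d^2t^{-4},\label{eq:GK}\\
N(t)&\lesssim(nd)^2t^{-3}+(nd)^{9/5}t^{-11/5}+nd\,t^{-1}.\label{eq:MT}
\end{align}
\end{lem}

\begin{proof}
We may assume that $|Q|=n$. Let $A$ be the set of $t$-rich points, and let $N:=|A|$. There are $nd$ circles with centre in $Q$ and radius in $L$, and they have at least $Nt$ incidences with $A$. So \eqref{eq:MT} follows from Lemma~\ref{lem:MT}.

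For \eqref{eq:GK} we may assume that $N\geq n$ and $N\geq nd^2/t^2$. Then $n$ and $nd/t$ are both at most $\sqrt{Nn}$. A curve of degree at most $2$ contains at most one of the circles, and meets each of the others in at most four points. So it contains at most $4nd/(t-1)\in\OO(\sqrt{Nn})$ points of $A$.

Consider the lines $\ell_{qa}$ and $\ell_{aq}$ with $q\in Q$ and $a\in A$. They form $2n$ \emph{bundles}, two for each $q$, and each bundle consists of pairwise skew lines. So a point or a plane is incident with at most $2n$ of the lines. By Lemma~\ref{lem:GK}(c), a regulus contains at most six lines of each bundle, apart from at most four exceptional bundles. The regulus meets the plane $z=0$ in a curve of degree at most $2$. So within one bundle, the points $a$ whose lines lie in the regulus are on a curve of degree at most $2$. Hence every regulus contains $\OO(\sqrt{Nn})$ of the lines. Apply Lemma~\ref{lem:GK}(b) with $M=4Nn$, and sum over $k\leq2n$. This shows that $\OO((Nn)^{3/2}\log n)$ pairs of the lines intersect.

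By the Cauchy--Schwarz inequality, at least $(Nt)^2/d$ quadruples $(a,q,a',q')\in(A\times Q)^2$ satisfy $|a-q|=|a'-q'|\in L$. For each of them, some $g\in\Isom$ has $g(a)=q'$ and $g(q)=a'$. This $g$ is a translation for at most $Nn^2\leq(Nn)^{3/2}$ quadruples. For the others, the distinct lines $\ell_{aq'}$ and $\ell_{qa'}$ intersect. Thus $(Nt)^2/d\lesssim(Nn)^{3/2}$, which gives \eqref{eq:GK}.
\end{proof}

Let $s:=\Delta/2$ and $x:=\max\{\frac14,1-\frac4\Delta\}$. Note that $2+2x\leq s$.

\begin{lem}\label{lem:cost}
Let $0<\varepsilon<x$, let $d\leq n^{x-\varepsilon}$, and let $T:=\sqrt{nd}$. For large $n$ and $t_0\leq t\leq n$,
$$N(t)\,t^s\lesssim n^{s-\varepsilon}(1+t/T)^s.$$
\end{lem}

\begin{proof}
Since $N(t)$ is non-increasing, it suffices to prove $N(t)t^s\lesssim n^{s-\varepsilon}$ for $t\leq T$. In this range \eqref{eq:GK} reads $N(t)\lesssim n^3d^2t^{-4}$. If $s\geq4$, then
$$N(t)t^s\lesssim n^3d^2T^{s-4}=n^{1+s/2}d^{s/2}\leq n^{s-\varepsilon}.$$

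Now let $\Delta\in\{5,6,7\}$, and consider which term of \eqref{eq:MT} is largest. If it is the first, then $N(t)t^s\lesssim(nd)^2$ for $\Delta\leq6$. For $\Delta=7$, the geometric mean with \eqref{eq:GK} gives $N(t)t^s\lesssim n^{5/2}d^2$. If it is the second, take the geometric mean with \eqref{eq:GK} using weights $\mu:=5(4-s)/9$ and $1-\mu$. This gives $N(t)t^s\lesssim(nd)^{4-s}(n^3d^2)^{1-\mu}$. If it is the third, then $N(t)t^s\lesssim T^{s+1}$. At $d=n^x$, these bounds are the following powers of $n$.
$$\begin{array}{c|cc|ccc}
\Delta&s&x&\text{first}&\text{second}&\text{third}\\\hline
5&5/2&1/4&5/2&59/24&35/16\\
6&3&1/3&8/3&80/27&8/3\\
7&7/2&3/7&47/14&7/2&45/14
\end{array}$$
Each exponent is at most $s$, and in each bound the power of $d$ is at least $1$. The lemma follows.
\end{proof}

We also need the bound on sign-patterns of Warren~\cite{Warren} and Pollack and Roy~\cite{PR}: $m$ real polynomials of bounded degree in $p\leq m$ variables have at most $(cm/p)^p$ sign-patterns. By quantifier elimination, the same bound, with a different $c$, holds for the patterns of truth values of $m$ statements, each obtained by substituting variables into one of a fixed finite list of first-order formulas over $\R$.

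\begin{thm}\label{thm:lower}
For every $\Delta\geq5$ and $\varepsilon>0$, almost all $\Delta$-regular graphs $G$ satisfy
$$\ddn(G)>n^{\max\{1/4,\;1-4/\Delta\}-\varepsilon}.$$
\end{thm}

\begin{proof}
Assume that $\varepsilon<x$. Let $d:=\lfloor n^{x-\varepsilon}\rfloor$ and $T:=\sqrt{nd}$. There are $n^{(s-o(1))n}$ labelled $\Delta$-regular graphs on $[n]$ by~\cite{BC}. We show that at most $n^{(s-\varepsilon+o(1))n}$ of them have $\ddn(G)\leq d$.

For each such $G$, fix a degenerate drawing $p_1,\dots,p_n$ with all edge-lengths in a set $L=\{\ell_1,\dots,\ell_d\}$. Let $G^*\supseteq G$ join all pairs whose distance is in $L$. Let $t_v$ be the largest power of $2$ not exceeding the degree of $v$ in $G^*$. By Lemma~\ref{lem:GK}(a) and the Cauchy--Schwarz inequality, $\sum_vt_v\lesssim nT$. The AM--GM inequality then gives
\begin{equation}\label{eq:avg}
\prod_v(1+t_v/T)^s\leq n^{o(n)}.
\end{equation}

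Choose each vertex independently with probability $1/\log n$. By Chernoff's inequality, some outcome $Q$ has $|Q|\leq2n/\log n$, and contains at least $t_v/(2\log n)$ neighbours in $G^*$ of each vertex $v$ with $t_v\geq\log^3n$. Call a vertex $v\notin Q$ \emph{heavy} if $t_v\geq\log^3n$, and \emph{light} otherwise. Richness refers to the points $p_a$ with $a\in Q$. We describe $G$ in five steps.

\smallskip\noindent\emph{Step 1.} Record $Q$ and the numbers $t_v$. There are $n^{o(n)}$ possibilities.

\smallskip\noindent\emph{Step 2.} A \emph{name} consists of distinct $a,b\in Q$, indices $j,k\in[d]$, and a side of the directed line $p_ap_b$. It denotes the point, if there is one, at distance $\ell_j$ from $p_a$ and $\ell_k$ from $p_b$ that lies weakly on that side. Record which names denote a point, which pairs of names denote the same point, and which named points are at distance $\ell_k$ from $p_a$, for all $k\in[d]$ and $a\in Q$. These are $n^{\OO(1)}$ statements in $2|Q|+d\in o(n)$ real variables. So there are $n^{o(n)}$ possibilities. For each $t\geq2$, this record determines a list containing exactly one name of each $t$-rich point.

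\smallskip\noindent\emph{Step 3.} For each heavy vertex $v$, record the name of $p_v$ from the list for $t=t_v/(2\log n)$. By Lemma~\ref{lem:cost}, the number $N_v$ of possibilities satisfies
\begin{equation}\label{eq:heavy}
N_v\,t_v^s\lesssim n^{s-\varepsilon}(1+t_v/T)^s.
\end{equation}

\noindent\emph{Step 4.} Record which of the statements $|p_u-p_v|=\ell_k$ hold. This determines $G^*$. Suppose there are $m$ light vertices. Since the heavy vertices have names, these are at most $n^2d$ statements in $p:=2m+2|Q|+d\leq3n$ variables. As $(n/p)^p\leq e^n$, the number of possibilities is at most
$$(cn^2d/p)^p\leq n^{o(n)}(nd)^{2m}.$$

\noindent\emph{Step 5.} Orient each edge of $G$ away from an end $v$ with the smaller value of $t_v$. Record the out-degrees, and then the out-neighbours of each vertex among its neighbours in $G^*$. An edge $uv$ contributes at most $2\min\{t_u,t_v\}\leq2\sqrt{t_ut_v}$ choices. So there are at most $2^{\OO(n)}\prod_vt_v^s$ possibilities.

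\smallskip
Fix the record of Step 1 and multiply the remaining bounds. The vertices of $Q$ contribute at most $n^{s|Q|}=n^{o(n)}$ in total. A light vertex contributes $(nd)^2t_v^s\lesssim n^{s-\varepsilon}$, since $2+2x\leq s$. A heavy vertex contributes the quantity in \eqref{eq:heavy}. The logarithmic factors multiply to $n^{o(n)}$. By \eqref{eq:avg}, the total is at most $n^{(s-\varepsilon+o(1))n}$.
\end{proof}

\subsection{An upper bound}

Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ} labelled degree-$\Delta$ graphs injectively by elements of an abelian group with $n^{1-2/\Delta+o(1)}$ distinct sums along edges, building on the universal graphs of Alon and Capalbo~\cite{AC}. We adapt this method to differences in $\Z^{\Delta+1}$, which can be realised on a circle. It rests on the following decomposition.

\begin{lem}[\cite{AC}]\label{lem:AC}
Let $\Delta\geq2$. Every $n$-vertex degree-$\Delta$ graph $G$ has bijections $\sigma_1,\dots,\sigma_\Delta:V(G)\to[n]$ such that each edge $uv$ satisfies $|\sigma_j(u)-\sigma_j(v)|\leq4$ for at least two indices $j$.
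\end{lem}

\begin{thm}\label{thm:upper}
For fixed $\Delta\geq2$, every $n$-vertex degree-$\Delta$ graph $G$ satisfies
$$\dn(G)\in\OO(n^{1-2/\Delta}\log^4n).$$
\end{thm}

\begin{proof}
Let $n$ be large and $b:=\lceil\frac1\Delta\log_2n\rceil$. Take independent uniform random bits $\xi_{j,l}$. For $j\in[\Delta]$, let
$$f_j(v):=\sum_{l=\sigma_j(v)}^{\sigma_j(v)+b-1}\xi_{j,l}\,2^{\,l\bmod b}.$$
Then $f(v):=(f_1(v),\dots,f_\Delta(v))$ is uniform on a set of size between $n$ and $2^\Delta n$. Each vertex shares bits with fewer than $2b\Delta$ others. So $V(G)$ splits into $2b\Delta$ classes, within each of which the $f(v)$ are mutually independent. A given value occurs $k$ or more times in a given class with probability at most $1/k!$. Taking $k=\lceil\log n\rceil$ and a union bound, for some outcome each value of $f$ occurs $\OO(\log^2n)$ times. Add a positive integer coordinate $f_0(v)\in\OO(\log^2n)$ so that $(f_0,f)$ is injective.

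Choose reals $\alpha_0,\dots,\alpha_\Delta$ that, together with $\pi$, are linearly independent over $\Q$. Put $v$ at $\exp(i\sum_j\alpha_jf_j(v))$. These are distinct points of a circle, so we have a drawing. The length of an edge $uv$ is determined by the differences $f_j(u)-f_j(v)$.

If $|\sigma_j(u)-\sigma_j(v)|\leq4$, then $f_j(u)$ and $f_j(v)$ differ only in four cyclically consecutive binary digits, so their difference takes at most $81b$ values. This happens for two indices $j$. Each of the other $\Delta-2$ indices gives $\OO(n^{1/\Delta})$ values, and $f_0$ gives $\OO(\log^2n)$ values.
\end{proof}

\subsection{Bounded degree graphs with $\Delta\leq4$}

Here we first put the vertices at a bounded number of locations, and then pull coincident vertices apart. Rigidity with few locations was studied by Adiprasito and Nevo~\cite{AN}.

Let $G$ be a degree-$4$ graph without isolated vertices, and let $E'\subseteq E(G)$. Call $E'$ \emph{sparse} if every set of $k\geq2$ vertices spans at most $2k-3$ of its edges. For a map $p:V(G)\to\R^2$, not necessarily injective, the \emph{rigidity map} $R:(\R^2)^{V(G)}\to\R^{E'}$ is given by
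$$(R\delta)_{uv}:=\langle p_u-p_v,\ \delta_u-\delta_v\rangle.$$
We call $p$ a \emph{placement} for a colouring of $G$ if:
\begin{itemize}
\item $R$ is surjective;
\item vertices of different colours have different locations; and
\item no three locations are collinear, and no two distinct segments between locations are parallel.
\end{itemize}

\begin{lem}\label{lem:place}
If $E'$ is sparse, then every colouring of $G$ with $K$ colours has a placement with at most $15K$ locations.
\end{lem}

\begin{proof}
Choose $15K$ generic points and give $15$ of them to each colour. The points of one colour lie on no curve of degree at most $4$. By the theorem of Pollaczek-Geiringer and Laman~\cite{Laman}, $R$ is surjective for generic $p$. So some $|E'|\times|E'|$ minor of $R$ is a nonzero polynomial in $p$. It has degree at most $4$ in each $p_v$. Substitute for the $p_v$ one at a time. At each step, one of the $15$ points of the appropriate colour keeps the polynomial nonzero.
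\end{proof}

Fix a placement for a proper colouring. A triple $(u,v,w)$ is \emph{critical} if $uv\in E(G)$, $w\neq u$ and $p_w=p_u$. A vector $\delta$ \emph{separates} this triple if $\langle f,\delta_u-\delta_w\rangle\neq0$, where $f$ is a nonzero vector perpendicular to $p_v-p_u$.

\begin{lem}\label{lem:pull}
Suppose that $p$ has $m$ locations, that $\delta$ separates every critical triple, and that the entries of $R\delta$ take at most $s$ values. Then $\dn(G)\leq sm^2+|E(G)\setminus E'|$.
\end{lem}

\begin{proof}
The derivative of the map giving the squared lengths of the edges in $E'$ is $2R$, which is surjective. By the implicit function theorem there is a smooth curve $p(\tau)=p+\tau\delta+\OO(\tau^2)$ with
$$|p_u(\tau)-p_v(\tau)|^2=|p_u-p_v|^2+2\tau(R\delta)_{uv}\qquad\text{for all }uv\in E'.$$
So $E'$ has at most $sm^2$ lengths. Consider an edge $uv$ and a third vertex $w$. If $p_w\notin\{p_u,p_v\}$, then the three vertices are not collinear for small $\tau$. If, say, $p_w=p_u$, then the signed area of their triangle vanishes at $\tau=0$ with nonzero derivative. So for small $\tau\neq0$ no vertex lies on the line through an edge not incident with it. As there are no isolated vertices, $p(\tau)$ is a drawing.
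\end{proof}

Say that $\omega\in\R^{E'}$ \emph{resolves} $f\in\R^2$ at $(u,w)$ if
\begin{equation}\label{eq:resolve}
\sum_{y:\,xy\in E'}\omega_{xy}(p_x-p_y)=\begin{cases}f&\text{if }x=u,\\-f&\text{if }x=w,\\0&\text{otherwise.}\end{cases}
\end{equation}
Equivalently, $\langle\omega,R\delta\rangle=\langle f,\delta_u-\delta_w\rangle$ for all $\delta$. Such an $\omega$ exists if and only if the right-hand side vanishes on $\ker R$.

\begin{thm}\label{thm:cubic}
There is a constant $d$ such that every degree-$3$ graph $G$ has $\dn(G)\leq d$.
\end{thm}

\begin{proof}
Isolated vertices and components isomorphic to $K_4$ can be added at the end, using two more lengths. So assume that there are none. Then $E':=E(G)$ is sparse.

Two edges are \emph{in series} if they lie on a common cycle and every cycle containing one contains the other. This is an equivalence relation on the edges that are not bridges, and two distinct edges are in series exactly when they form a minimal edge-cut. The edges of one class appear in the same cyclic order, up to reversal, on every cycle through them. Call two edges \emph{consecutive} if they are neighbours in this order. Colour $G$ so that distinct vertices get different colours if they are at distance at most $2$, or are ends of two consecutive edges. Each vertex conflicts with at most $9+12$ others, so $22$ colours suffice. Take a placement $p$ from Lemma~\ref{lem:place}.

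\smallskip\noindent\textbf{Claim.} \emph{If $u\neq w$ and $p_u=p_w$, then the vectors $f$ that can be resolved at $(u,w)$ form a space of dimension at most $1$.}
\smallskip

The edges at any vertex are pairwise non-parallel. So if $x\notin\{u,w\}$ and $\omega$ satisfies \eqref{eq:resolve} at $x$ and vanishes on one edge at $x$, then it vanishes on all of them. Let $C$ be a component of $G-\{u,w\}$. The equations at the vertices of $C$ involve only the edges meeting $C$. On these edges, their solutions form a space of dimension at most $1$, and a nonzero solution is nowhere zero. Since $u$ and $w$ are not adjacent, $f$ is a sum of contributions, one from each component. Summing \eqref{eq:resolve} over $C$ shows that $C$ contributes $0$ unless it is adjacent to both $u$ and $w$.

If the claim fails, then there are two components $C,C'$ that are adjacent to both $u$ and $w$ and have nowhere-zero solutions. We may assume that $u$ has only one edge $e$ to $C$. Let $\omega$ be a nowhere-zero solution for $C$, extended by zero. Let $Z$ be a cycle that runs from $u$ along $e$ through $C$ to $w$, and returns through $C'$.

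If $w$ has only one edge to $C$, call it $e'$; then $e$ and $e'$ are the only edges leaving $C$. Otherwise $w$ has two edges to $C$ and one edge $e'$ to $C'$; then $e$ and $e'$ are the only edges leaving $C\cup\{w\}$. In both cases $e'$ is an edge of $Z$ at $w$ that is in series with $e$. Let $e''$ be the first edge after $e$ on $Z$ that is in series with $e$. Then $e$ and $e''$ are consecutive. Since $u$ and $w$ have the same colour, $e''$ is not incident with $w$. So $e''$ comes before $w$ on $Z$, and one side of the cut $\{e,e''\}$ contains neither $u$ nor $w$. Sum \eqref{eq:resolve} over that side. As $\omega_e\neq0$, we find that $e$ and $e''$ are parallel. By the colouring they are distinct segments, which is impossible in a placement. This proves the claim.

Apply an invertible linear map $M$ to $p$. The result is again a placement, and each space in the claim is replaced by its image under $M$. For fixed nonzero vectors $f$ and $f'$, the polynomial $\langle Mf,Mf'\rangle$ in $M$ is nonzero. So for generic $M$, and for every critical triple $(u,v,w)$, no nonzero vector perpendicular to the edge $uv$ can be resolved at $(u,w)$. Each critical triple is then separated by some element of $\ker R$. A generic element of $\ker R$ separates them all, and Lemma~\ref{lem:pull} applies with $s=1$.
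\end{proof}

\begin{thm}\label{thm:quartic}
There is a constant $d$ such that almost all $4$-regular graphs $G$ have $\dn(G)\leq d$.
\end{thm}

\begin{proof}
We use two standard expansion properties~\cite{Bollobas,HLW}. For some constant $\alpha>0$, in almost all $4$-regular graphs:
\begin{itemize}
\item every set of $k\leq\alpha n$ vertices spans at most $1.1k$ edges, and
\item every set of between $\alpha n$ and $n/2$ vertices is left by at least six edges.
\end{itemize}
It follows that every set of $k$ vertices with $2\leq k\leq n-2$ is left by at least six edges, and so spans at most $2k-3$ edges. Obtain $E'$ from $E(G)$ by deleting three disjoint edges. Then $E'$ is sparse and $|E'|=2n-3$.

Using a bounded number of colours, colour $G$ so that distinct vertices at distance at most $4$ have different colours. Take a placement from Lemma~\ref{lem:place}. The kernel of $R$ has dimension $3$, so it consists of the infinitesimal isometries. These give coincident vertices equal velocities. Hence for each critical triple $(u,v,w)$, some $\omega$ resolves the corresponding vector $f\neq0$ at $(u,w)$.

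Let $J$ be the subgraph formed by the edges on which $\omega$ is nonzero, and let $k:=|V(J)|$. Summing \eqref{eq:resolve} over the component of $J$ containing $u$ shows that this component contains $w$. So $k\geq6$. Edges at a vertex are pairwise non-parallel, so every vertex of $J$ other than $u$ and $w$ has degree at least $3$ in $J$. Thus $|E(J)|\geq1.5k-2>1.1k$. Therefore $k>\alpha n$, and $\omega$ has more than $\alpha n$ nonzero entries.

Choose $\xi_1,\dots,\xi_5\in\{0,1\}^{E'}$ independently and uniformly. By the Erd\H{o}s--Littlewood--Offord inequality~\cite{Erdos}, $\langle\omega,\xi_j\rangle=0$ with probability $\OO(n^{-1/2})$. So all five products vanish with probability $\OO(n^{-5/2})$. There are at most $4n^2$ critical triples, so for some choice this happens for none of them. A generic linear combination $\xi$ of $\xi_1,\dots,\xi_5$ then has $\langle\omega,\xi\rangle\neq0$ for every critical triple, and its entries take at most $32$ values. Choose $\delta$ with $R\delta=\xi$. Then $\delta$ separates every critical triple, and Lemma~\ref{lem:pull} applies.
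\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Do all degree-$4$ graphs have bounded distance-number? Our proof of Theorem~\ref{thm:quartic} spends new lengths on three edges, so it says nothing useful about a disjoint union of many different $4$-regular graphs.

\item For $\Delta\geq5$, what is the exponent of the largest distance-number of a degree-$\Delta$ graph? Theorems~\ref{thm:lower} and~\ref{thm:upper} place it between $1-4/\Delta$ and $1-2/\Delta$.

\item How does the bound in Theorem~\ref{thm:minor} grow with $\Delta$? The compactness argument in Lemma~\ref{lem:discs} gives no estimate. Is it polynomial for planar graphs?

\item Does Theorem~\ref{thm:minor} extend to every hereditary class of bounded degree in which the $n$-vertex graphs have balanced separators of size $\OO(n^{1-\varepsilon})$?
\end{itemize}

\end{document}
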